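# Hyperbolic inflation in the Jordan frame without symmetries: nonlinear stability and domain walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-field Brans–Dicke model of hyperbolic inflation on an arbitrary closed oriented three-manifold, with no symmetry. We prove that whenever the hyperbolic solution is an accelerating attractor of the flat FLRW equations, it is an attractor of the full field equations. It attracts expanding data of sufficiently long wavelength, with shear and field velocities of any amplitude, provided that the velocity of the second field has no zeros. Acceleration cannot be dropped. For an explicit open range of couplings we also allow this velocity to change sign. The universe then approaches the two mirror attractors on the two sides of a Lipschitz surface, while on the surface it approaches the unstable single-field solution.

## I. Introduction

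Hyperbolic inflation is driven by two scalar fields whose kinetic terms define a hyperbolic plane [1]. For an exponential potential it is described by a scaling solution in which both fields move [2, 3]. Paliathanasis [4] formulated the model in the Jordan frame, as an extension of Brans–Dicke theory. In a spatially flat Friedmann–Lemaître–Robertson–Walker (FLRW) universe he identified the inflationary stationary points $A_3^\pm$, and he concluded from a numerical study of the eigenvalues that they are spiral attractors. He also commented on the locally rotationally symmetric Bianchi I case.

In the Einstein frame, the stability of this solution has been examined for curved FLRW universes [5, 6] and for locally rotationally symmetric spacetimes [7]. Convergence theorems exist for flat homogeneous axion–scalar models [8], and linear perturbations of hyperbolic inflation were studied in [9]. Nonlinear stability without symmetry is known for the power-law solutions of a *single* scalar field [10–12], also in the presence of a Maxwell field [13]. We know of no such theorem for an attractor that turns in a curved field space.

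We prove two results for the full field equations.

- Theorem 1 shows that $A_3^\pm$ are nonlinearly stable throughout the accelerating attractor range. It also covers inhomogeneous data that are far from $A_3^\pm$.
- Theorem 2 describes an open set of data for which different regions select different attractors, and it determines the wall between them.

The second result is related in spirit to topological inflation [14] and to the spikes of Gowdy spacetimes [15].

Our approach is a rigorous form of the long-wavelength approximation [16]. We use a parallel frame in Gaussian gauge, as in [17]. From the study of big bang singularities [18] we borrow the idea of interpolating between pointwise estimates and crude high-order energy estimates. The additional step here is to let the spatial gradients grow, at a rate set by the Lyapunov exponents of the homogeneous system. This is what gives access to the walls.

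Section II presents the field equations. Section III treats the scaling solutions and the homogeneous dynamics. Section IV contains the theorems and their proofs, and Section V our conclusions.

## II. Cosmological model

The Jordan-frame action is

$$
S=\int d^4x\sqrt{-g_J}\left[\frac12\phi R_J-\frac{\omega}{2\phi}(\nabla\phi)^2-\frac12\phi^{2\kappa}(\nabla\psi)^2-V_0\phi^{-\lambda}\right],\tag{1}
$$

with $\phi>0$, $V_0>0$, $\omega\neq-3/2$ and $m:=\lambda+2\ne0$. The signs, including that of $\lambda$, are chosen to reproduce the Friedmann equation and the points $A_3^\pm$, $A_4$ of [4]. Define

$$
p=\frac{\lambda+3-2\kappa}{3(\lambda+2)},\qquad q=\frac{2\omega+3}{(\lambda+2)^2},\qquad c=3p-1 .\tag{2}
$$

In terms of $g=\phi g_J$ and $\varphi=\frac m2\ln\phi$, the Lagrangian is $\frac12R-q(\nabla\varphi)^2-\frac12e^{-2c\varphi}(\nabla\psi)^2-V_0e^{-2\varphi}$. With $\pi=d\varphi$, $\zeta=e^{-c\varphi}d\psi$ and $v=\sqrt{V_0}\,e^{-\varphi}$, the field equations are

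$$
R_{\mu\nu}=2q\pi_\mu\pi_\nu+\zeta_\mu\zeta_\nu+v^2g_{\mu\nu},\qquad
2q\nabla^\mu\pi_\mu=-c\,\zeta^\mu\zeta_\mu-2v^2,\qquad
\nabla^\mu\zeta_\mu=c\,\pi^\mu\zeta_\mu .\tag{3}
$$

Let $M$ be a closed, connected, oriented three-manifold. It is parallelizable, and we fix a frame $X_a$ with which all norms are defined. We write $g=-dt^2+h_t$, with the initial slice at $t=1$. An orthonormal frame $e_0=\partial_t$, $e_i=e_i^aX_a$ is parallel transported along $e_0$. Set

$$
k_{ij}=g(\nabla_{e_i}e_0,e_j)=H\delta_{ij}+\sigma_{ij},\qquad \operatorname{tr}\sigma=0,\qquad \gamma_{ijl}=g(\nabla_{e_i}e_j,e_l).
$$

We collect the frame components into

$$
b=(\gamma,\pi_i,\zeta_i),\qquad u=(k,\pi_0,\zeta_0,v,b).
$$

Let $D$, $\mathcal R_{ij}$ and $\mathcal R$ be the connection, Ricci tensor and scalar curvature of $h_t$. The $3+1$ decomposition of (3) gives

$$
\begin{aligned}
\dot k_{ij}&=-3Hk_{ij}+v^2\delta_{ij}+\big[2q\pi_i\pi_j+\zeta_i\zeta_j-\mathcal R_{ij}\big],\\
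\dot\pi_0&=-3H\pi_0+\tfrac1q\big(v^2-\tfrac c2\zeta_0^2\big)+\big[D^i\pi_i+\tfrac c{2q}\zeta_i\zeta_i\big],\\
\dot\zeta_0&=(c\pi_0-3H)\zeta_0+\big[D^i\zeta_i-c\pi_i\zeta_i\big],\qquad \dot v=-\pi_0v,\\
\dot\gamma_{ijl}&=-k_{in}\gamma_{njl}+D_jk_{li}-D_lk_{ji},\qquad \dot\pi_i=-k_{ij}\pi_j+e_i\pi_0,\\
\dot\zeta_i&=-k_{ij}\zeta_j-c\pi_0\zeta_i+c\zeta_0\pi_i+e_i\zeta_0,\qquad \dot e_i^a=-k_{ij}e_j^a .
\end{aligned}\tag{4}
$$

Write $*$ for a bilinear expression with constant coefficients, and $e(\cdot)$ for a constant linear combination of frame derivatives. Each square bracket in (4) has the form $b*b+e(b)$, and $\dot\gamma=-H\gamma+\sigma*\gamma+e(k)$. The constraints are

$$
\begin{gathered}
3H^2=\tfrac12|\sigma|^2+q(\pi_0^2+\pi_i\pi_i)+\tfrac12(\zeta_0^2+\zeta_i\zeta_i)+v^2-\tfrac12\mathcal R,\\
D^jk_{ij}-3D_iH=2q\pi_0\pi_i+\zeta_0\zeta_i .
\end{gathered}\tag{5}
$$

For energy estimates we need a second form of the equations. Let $\simeq$ denote equality up to terms $u*u$. Put $R_{abcd}=g(R(e_a,e_b)e_c,e_d)$ and

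$$
\Gamma_{ij}=\tfrac12\epsilon_{jln}\gamma_{iln},\quad
\mathsf E_{ij}=R_{0i0j},\quad
\mathsf B_{ij}=\tfrac12\epsilon_{jln}R_{0iln},\quad
\mathsf L_{ij}=\tfrac14\epsilon_{irs}\epsilon_{jln}R_{rsln}.
$$

With $(\operatorname{curl}T)_{ij}=\epsilon_{irs}e_rT_{sj}$, the definition of curvature gives

$$
\dot k\simeq\mathsf E,\qquad \dot\Gamma\simeq\mathsf B,\qquad \operatorname{curl}k\simeq\mathsf B^{T},\qquad \operatorname{curl}\Gamma\simeq\mathsf L .
$$

The Ricci components are $R_{00}=-\operatorname{tr}\mathsf E$, $R_{0j}=\epsilon_{ijl}\mathsf B_{il}$ and $R_{ij}=\mathsf E_{ij}+\mathsf L_{ij}-\delta_{ij}\operatorname{tr}\mathsf L$. All are $\simeq0$ by (3), so $\mathsf B\simeq\mathsf B^T$ and $\mathsf E\simeq-\mathsf L$. Hence every solution also satisfies

$$
\begin{gathered}
\dot k\simeq-\operatorname{sym}\operatorname{curl}\Gamma,\qquad \dot\Gamma\simeq\operatorname{curl}k,\qquad \dot v\simeq0,\\
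\dot\pi_0\simeq e_i\pi_i,\qquad \dot\pi_i\simeq e_i\pi_0,\qquad \dot\zeta_0\simeq e_i\zeta_i,\qquad \dot\zeta_i\simeq e_i\zeta_0 .
\end{gathered}\tag{6}
$$

Identifying $\gamma$ with $\Gamma$, this reads $\dot u=B^ie_iu+u*u$ with constant **symmetric** matrices $B^i$. We use (4) and (6) only as identities obeyed by solutions of (3), so no propagation of constraints is needed.

## III. Exact solutions

The system has flat FLRW solutions with scale factor $t^r$ and

$$
tk=r\delta,\quad t\pi_0=1,\quad (tv)^2=r(3r-1),\quad (t\zeta_0)^2=2(r-q),\quad b=0,\qquad r\in\{p,q\}.\tag{7}
$$

The choice $r=q$ is the single-field solution $A_4$. The choice $r=p$ gives $A_3^\pm$, labelled here by the sign of $\zeta_0$. These exist when $p>q$ and $pc>0$ (for $p<0$ one takes $t<0$). We denote the constant values of $tu$ by $u_4$ and $u_\pm$.

In the Jordan frame $\phi\propto t^{2/m}$, $a_J\propto t^{r-1/m}$ and $dt_J\propto t^{-1/m}dt$. At $A_3^\pm$ the variable $d\ln\phi/d\ln a_J$ equals $6/(\lambda-2\kappa)$, as in [4]. Since $a_JH_J\propto(p-1/m)t^{p-1}$, the Jordan universe expands when $p>1/m$. In that case it accelerates exactly when $p>1$.

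We need the global behaviour of homogeneous solutions. The following argument belongs to the tradition of [19]. We use the fact that $\mathcal R\le0$ in Bianchi types I–VIII.

**Lemma 1.** *Let $p>1$ and $0<q<p$. Every expanding solution of Bianchi type I–VIII with homogeneous fields and $\zeta_0\ne0$ exists for all $t\ge1$ and satisfies $t(k,\pi_0,\zeta_0,v,0)\to u_\pm$, with the sign of $\zeta_0$. If $\zeta_0=0$ and $q>1$, the limit is $u_4$.*

*Proof.* Set

$$
Y=H-\frac{q\pi_0}{3p},\qquad \alpha=\frac{p-q}{3p^2-q},\qquad \mathcal F=\frac{|\zeta_0|^\alpha v^{1-\alpha}}{Y}.
$$

Equations (4) give

$$
\dot Y=-3HY+\frac c{3p}\Big(v^2+\frac12\zeta_0^2\Big)-\frac{\mathcal R}3,\qquad
\frac d{dt}\ln\big(|\zeta_0|^\alpha v^{1-\alpha}\big)=-3H+\frac{3pc}{3p^2-q}Y .
$$

Eliminating $v^2+\frac12\zeta_0^2$ by (5), we obtain

$$
Y\frac{d}{dt}\ln\mathcal F=\frac{cq}{p(3p^2-q)}(H-p\pi_0)^2+\frac c{6p}|\sigma|^2-\frac{p-1}{6p}\mathcal R .\tag{8}
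$$

Let a hat denote division by $H$, or by $H^2$ for $\mathcal R$. By (5), $H\ge v/\sqrt3>0$ and all hatted quantities are bounded. Moreover $\hat Y\ge1-\sqrt{q/(3p^2)}>0$, and

$$
\chi:=-\dot H/H^2=3-\hat v^2+\hat{\mathcal R}/3\in[0,3].
$$

Thus $k,\pi_0,\zeta_0,v$ are bounded, while $\gamma$ and $e$ obey linear equations. The solution is therefore global, and $n=\int H\,dt\to\infty$.

The function $\mathcal F$ is bounded and nondecreasing. By (8), $(1-p\hat\pi_0)^2+|\hat\sigma|^2+|\hat{\mathcal R}|$ is integrable in $n$. The functions $\hat\pi_0,\hat\zeta_0,\hat v$ have bounded $n$-derivatives, and an integrable Lipschitz function tends to zero. Hence $\hat\pi_0\to1/p$ and

$$
3-q\hat\pi_0^2-\tfrac12\hat\zeta_0^2-\hat v^2=\tfrac12|\hat\sigma|^2+\tfrac12|\hat{\mathcal R}|\to0 .
$$

Next,

$$
\frac{d\hat\pi_0}{dn}=-\hat v^2\hat\pi_0+\frac1q\Big(\hat v^2-\frac c2\hat\zeta_0^2\Big)+o(1).
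$$

The explicit term is Lipschitz and $\hat\pi_0$ converges, so this term tends to zero. The two limiting linear relations give $\hat v^2\to c/p$ and $\hat\zeta_0^2\to2(p-q)/p^2$. Consequently $d(1/H)/dt=\chi\to1/p$, and $tH\to p$.

When $\zeta_0=0$ the equations do not involve $p$, and the same proof applies with $p=q$ and $\alpha=0$. ∎

## IV. Dynamical system analysis

For constants $\varepsilon,\mu>0$ introduce

$$
\tau=\ln t,\qquad f_i^a=\varepsilon^{-1}t^{1+\mu}e_i^a,\qquad w=(tu,f).
$$

With a prime for $\partial_\tau$, equations (4) and (6) become

$$
w'=F(w)+\rho,\qquad \rho=\varepsilon e^{-\mu\tau}f_i^aC^iX_aw,\tag{9}
$$

$$
w'=G(w)+\varepsilon e^{-\mu\tau}f_i^aB^iX_aw .\tag{10}
$$

Here $F$ and $G$ are quadratic polynomials independent of $\varepsilon$. The matrices $B^i$ and $C^i$ are constant, and the $B^i$ are symmetric.

### A. Stationary points

The points $w_\pm=(u_\pm,0)$ and $w_4=(u_4,0)$ are zeros of $F$, and $DF$ is block diagonal there. The shear has eigenvalue $1-3r$. The block of $b$ has eigenvalues $1-r$ and $1-r-c$, and that of $f$ has $1+\mu-r$. Writing $(\zeta_*,v_*)$ for the stationary value of $t(\zeta_0,v)$, the block of $t(H,\pi_0,\zeta_0,v)$ is

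$$
\begin{pmatrix}1-6r&0&0&2v_*\\-3&1-3r&-c\zeta_*/q&2v_*/q\\-3\zeta_*&c\zeta_*&3(p-r)&0\\0&-v_*&0&0\end{pmatrix}.
$$

At $w_4$ its eigenvalues are $-1$, $2-6q$, $1-3q$ and $3(p-q)$. At $w_\pm$ they are $-1$, $-2c$ and the roots $s_\pm$ of

$$
s^2+cs+\frac{6cp(p-q)}q=0,\qquad \operatorname{Re}s_+\ge\operatorname{Re}s_- .\tag{11}
$$

The eigenvalue $-1$ corresponds to time translation, and $-2c$ to violation of the Hamiltonian constraint. The eigenvalues of the reduced system of [4], whose time is $\ln a_J$, are therefore $s_\pm/(p-1/m)$. Their Einstein-frame counterparts appear in [2, 5]. Three facts follow.

1. If $\omega<-3/2$, then $s_+s_-<0$, and $A_3^\pm$ are saddles.

2. If $\omega>-3/2$, they attract flat FLRW solutions as $t\to\infty$. They are spirals only when $q<24p^2/(27p-1)$, so the statement in [4] that they always are needs this qualification. For example, $(\omega,\kappa,\lambda)=(\frac94,\frac{11}2,-4)$ gives $p=2$, $q=\frac{15}8$ and $s_\pm=-1,-4$.

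3. If $\omega>-3/2$ and $p\le1$, they are not asymptotically stable on $S^3$. To see this, take closed FLRW data with small $\mathcal R>0$ and the values (7), except that $\zeta_0^2=2(p-q)+\mathcal R$. These satisfy (5), and $\mathcal F$ exceeds its value at $A_3^\pm$. By (8), $\mathcal F$ cannot decrease while $Y>0$. So the solution cannot both stay near $A_3^\pm$ and converge to it.

Asymptotic stability on every $M$ thus requires

$$
p>1,\qquad 0<q<p .\tag{12}
$$

This range contains every accelerating attractor $A_3^\pm$ of [4]. We now show that it is also sufficient.

### B. Inhomogeneous solutions

Let $\mathcal S$ be the set of expanding Bianchi I states:

$$
\mathcal S=\big\{u:\ b=0,\ H>0,\ v>0,\ 3H^2=\tfrac12|\sigma|^2+q\pi_0^2+\tfrac12\zeta_0^2+v^2\big\}.
$$

A *profile* is any smooth map $\bar u:M\to\mathcal S$, with no restriction on its amplitude. We consider smooth data that solve (5) and satisfy, at $t=1$,

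$$
\|e\|_{H^N}+\|u-\bar u\|_{H^N}\le\varepsilon^2 .\tag{13}
$$

Smallness of $e_i^a$ means that the profile varies on scales much larger than the Hubble radius.

Such data exist on every $M$. Take $h=\ell^2h_0$ with $h_0$ arbitrary and $\ell$ large. Take $k=H\delta$, with $H,\varphi,\psi$ constant and $v<\sqrt3H$. Let $(\bar\pi_0,\bar\zeta_0)$ be any smooth map from $M$ to the ellipse $q\bar\pi_0^2+\frac12\bar\zeta_0^2=3H^2-v^2$. Then

$$
(\pi_0,\zeta_0)=\Big(1+\frac{\mathcal R}{6H^2-2v^2}\Big)^{1/2}(\bar\pi_0,\bar\zeta_0)
$$

solves (5), and (13) holds for large $\ell$.

**Theorem 1.** *Assume (12), and let $\bar u$ be a profile with $\pm\bar\zeta_0>0$ on $M$. There are $N$ and $\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$, all data satisfying (13) have the following properties.*

*(a) The future development is $[1,\infty)\times M$, and $g$ is future causally geodesically complete.*

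*(b) For every $l$ and every $\nu<\min\{1,\,p-1,\,-\operatorname{Re}s_+\}$,*

$$
\|tu-u_\pm\|_{C^l}=O(t^{-\nu}),
$$

*and $t^{-2p}h_t$ converges smoothly to a Riemannian metric. If $\bar u=u_\pm$, then $|tu-u_\pm|\le C\varepsilon$ for all $t\ge1$.*

*(c) Suppose the Jordan frame expands, that is, $p>1/m$. If $\lambda\notin(-2,-1)$, then $g_J$ is future causally geodesically complete. If $\lambda\in(-2,-1)$, it ends in a big rip.*

**Theorem 2.** *Assume*

$$
\frac{3p+1}4<q<p,\tag{14}
$$

*which implies (12) and $q>1$. Let $\bar u$ be **any** profile. There are $N$ and $\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$, all data satisfying (13) obey conclusion (a). Moreover, $M$ is a disjoint union $M^+\cup M^0\cup M^-$, with $M^\pm$ open, and*

$$
tu\to u_\pm\ \text{ locally uniformly on }M^\pm,\qquad tu\to u_4\ \text{ uniformly on }M^0 .
$$

*If $0$ is a regular value of $\bar\zeta_0$ with nonempty zero set $\Sigma$, then all three sets are nonempty. In a collar of $\Sigma$, the set $M^0$ is the graph of a function on $\Sigma$ whose size and Lipschitz constant are $O(\varepsilon)$, and it separates $M^+$ from $M^-$.*

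The example $(\omega,\kappa,\lambda)=(\frac94,\frac{11}2,-4)$ satisfies (14).

### C. The attracting set

We choose a compact set $\mathcal A$ and exponents $0<\beta<\mu$, and we put $\eta=(\mu-\beta)/2$.

For Theorem 1 take

$$
\mathcal A=\{w_\pm\}\ \text{(with the given sign)},\qquad \mu=\frac{p-1}2,\qquad \beta=\frac{\nu_*}4,\qquad \nu_*=\min\{1,\mu,-\operatorname{Re}s_+\}.
$$

All eigenvalues at $w_\pm$ then have real part at most $-\nu_*$.

For Theorem 2 put $\beta_0=3(p-q)$. Condition (14) says that $0<\beta_0<q-1$. Fix $\mu\in(\beta_0,q-1)$, and then $\beta\in(\beta_0,\mu)$ so close to $\beta_0$ that $\beta-\eta<\beta_0$.

Now $w_\pm$ are sinks, and $w_4$ is a hyperbolic saddle with the single unstable eigenvalue $\beta_0$. The unstable direction is that of $\zeta_0$, which is tangent to the invariant manifold $\{u\in\mathcal S,\ \sigma=0,\ f=0\}$. The unstable manifold therefore lies in this manifold, and by Lemma 1 its two branches end at $w_\pm$. Let $\mathcal A$ consist of the three points and the two branches.

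This set is asymptotically stable for $w'=F(w)$. Indeed, by the Hartman–Grobman theorem, an orbit starting near $w_4$ either converges to $w_4$ or leaves a small neighbourhood of it close to one branch. In the latter case it follows that branch into a trapping neighbourhood of a sink. So do orbits starting near the other points of $\mathcal A$.

In both cases let $\Omega$ be the open basin of $\mathcal A$. By Lemma 1, $(\bar u(x),0)\in\Omega$ for every $x\in M$. Every orbit in $\Omega$ converges to a stationary point, because a limit set that meets a branch contains a sink. At these stationary points all eigenvalues have real part less than $\beta$.

Call $w(\tau)$ a *$\delta$-curve* if $|w'-F(w)|\le\delta$. Let $\Psi(\tau,s)$ be the propagator of $\xi'=DF(w(\tau))\xi$.

**Lemma 2.** *There are a compact set $\mathcal K\subset\Omega$, whose interior contains $\bar u(M)\times\{0\}$, and constants $\delta>0$, $C_0\ge1$, such that every $\delta$-curve starting in $\mathcal K$ has the following properties.*

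*(i) It remains in $\mathcal K$.*

*(ii) $\|\Psi(\tau,s)\|\le C_0e^{\beta(\tau-s)}$ for $\tau\ge s$.*

*(iii) If $|w'-F(w)|\le Ce^{-2\eta\tau}$, then $\operatorname{dist}(w,\mathcal A)\to0$, uniformly among such curves.*

*Proof.* By the converse Lyapunov theorem [20], a compact, invariant, asymptotically stable set $\mathcal A$ has a smooth proper function $L:\Omega\to[0,\infty)$ that vanishes exactly on $\mathcal A$ and satisfies $\nabla L\cdot F<0$ elsewhere. Let $\mathcal K$ be a large sublevel set of $L$. Outside any smaller sublevel set of positive level, $\nabla L\cdot F$ has a negative upper bound on $\mathcal K$. This gives (i) and (iii).

Along the exact orbit of a point of $\mathcal K$, the matrix $DF$ converges to one whose eigenvalues have real part less than $\beta$. Hence $\|\Psi(T,0)\|\le\frac12e^{\beta T}$ for some $T\ge1$. By continuity, $\|\Psi(T,0)\|\le e^{\beta T}$ for all $\delta$-curves starting near that point, if $\delta$ is small. Finitely many such neighbourhoods cover $\mathcal K$. Concatenating the corresponding time intervals gives (ii). ∎

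### D. Control of the spatial gradients

Let $A$ be the supremum of $\|DG\|$ on the unit neighbourhood of $\mathcal K$, and set $S_j=(1+\|w\|_{H^j}^2)^{1/2}$. Choose $N\ge3$ such that

$$
\frac{A+3\beta/2}{N-5/2}\le\eta .\tag{15}
$$

**Lemma 3.** *For small $\varepsilon$, data satisfying (13) obey conclusion (a), and $w\in\mathcal K$ at all times. With $C$ independent of $\varepsilon$,*

$$
|Xw|\le Ce^{\beta\tau},\qquad |\rho|\le C\varepsilon e^{-2\eta\tau},\qquad |X\rho|\le C\varepsilon e^{(\beta-\eta)\tau}.\tag{16}
$$

*Also, $S_j\le C_je^{(A+j\beta)\tau}$ for every $j$.*

*Proof.* Smooth data satisfying the constraints have a local smooth development, since in wave coordinates (3) is a quasilinear wave system [21]. By compactness of $M$, Gaussian gauge exists for a short time.

By (13), $w(0)$ is $O(\varepsilon)$-close to $(\bar u,0)$ in $H^N$. So $w(0)\in\mathcal K$, and $S_N(0)$ and $|Xw(0)|$ are bounded by a constant $\Lambda$ independent of $\varepsilon$. Put $P=C_0(\Lambda+1)+1$, and consider the maximal interval on which

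$$
\operatorname{dist}(w,\mathcal K)\le1,\qquad |Xw|\le Pe^{\beta\tau}.\tag{17}
$$

There $|\rho|\le C\varepsilon e^{-2\eta\tau}\le\delta$. Each curve $w(\cdot,x)$ is thus a $\delta$-curve and stays in $\mathcal K$.

*Energy estimate.* Apply a product $X^I$ of at most $j$ vector fields to (10), and pair with $X^Iw$ in $L^2$. Put $Q=1+\|Xw\|_\infty$. We use the Moser and Gagliardo–Nirenberg inequalities [22].

For $|I|\ge1$, since $G$ is quadratic, $X^IG(w)-DG(w)X^Iw$ is a sum of products in which both factors are differentiated. Its $L^2$ norm is at most $C_jQS_{j-1}$. The commutator $[X^I,f_i^aX_a]w$ has $L^2$ norm at most $C_jQS_j$. The principal term is integrated by parts, using the symmetry of $B^i$. We obtain

$$
S_j'\le\big(A+C_j\varepsilon e^{-\mu\tau}Q\big)S_j+C_jQS_{j-1},\qquad S_0\le C .\tag{18}
$$

The constant $A$ does not depend on $j$, and $e^{-\mu\tau}Q$ is integrable because $\beta<\mu$. Induction gives $S_j\le C_je^{(A+j\beta)\tau}$. For $j\le N$ the constants are independent of $\varepsilon$.

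*Interpolation.* With $\vartheta=1/(N-5/2)$,

$$
\|X^2w\|_\infty\le C\|Xw\|_\infty^{1-\vartheta}S_N^{\vartheta}\le Ce^{[2\beta+\vartheta(A+3\beta/2)]\tau}\le Ce^{(2\beta+\eta)\tau},
$$

by (15). Therefore

$$
|X\rho|\le C\varepsilon e^{-\mu\tau}\big(|Xw|^2+|X^2w|\big)\le C\varepsilon e^{(\beta-\eta)\tau}.
$$

*Closing the argument.* Differentiating (9) gives $(X_aw)'=DF(w)X_aw+X_a\rho$. By Lemma 2(ii),

$$
|Xw|\le C_0e^{\beta\tau}\big(\Lambda+C\varepsilon/\eta\big).
$$

For small $\varepsilon$ this improves (17) strictly. Hence (17) holds as long as the Gaussian solution exists.

*Continuation.* Suppose that it existed only for $t<T<\infty$. All spatial derivatives of $w$ are bounded, and so are all time derivatives, by (9). Since $\partial_t\det e=-3H\det e$, the frame does not degenerate. Thus $(h,k,\varphi,\psi)$ extends smoothly to $t=T$, where the constraints hold.

Solve locally from these data, again in Gaussian gauge. The evolution equations determine all time derivatives at $t=T$, so the two solutions join smoothly. This contradicts the choice of $T$.

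*Completeness.* By Lemma 2(iii), $k$ is positive definite at late times, because it is so on $\mathcal A$. Along a future-directed causal geodesic with affine parameter $s$ we then have $d^2t/ds^2\le0$, so $dt/ds$ is bounded. The slices are compact, so $t\to\infty$ along an inextendible geodesic, and hence $s\to\infty$. In particular, $[1,\infty)\times M$ is the whole future development. ∎

### E. Analysis at late times

*Proof of Theorem 1.* Part (a) is Lemma 3. By Lemma 2(iii), $w\to w_\pm$ uniformly. Since $2\eta\ge3\nu_*/4$, linearization at the sink and (16) give $|w-w_\pm|\le Ce^{-\nu_*\tau/2}$. If $\bar u=u_\pm$, the same linearization gives $|w-w_\pm|\le C\varepsilon$ for all $\tau$.

Next we use

$$
\|Xw\|_\infty\le C_j\|w-w_\pm\|_\infty^{1-\vartheta}S_j^{\vartheta},\qquad \vartheta=\frac1{j-3/2}.
$$

As $j\to\infty$, the exponent of the resulting bound tends to $-\nu_*/2+\beta<0$. So $Q$ is bounded, and (18) now yields $S_j\le C_je^{(A+1)\tau}$ for all $j$. A further interpolation shows that $w-w_\pm$ decays exponentially in $\tau$ in every $C^l$.

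The equation $(t^pe)'=(p-tk)\,t^pe$ has an integrable coefficient. Thus $t^pe$ converges smoothly to a nondegenerate frame, which proves the convergence of $t^{-2p}h_t$. It also shows that $\rho=O(t^{1-p})$. The equation for $tu$ in (9) and the eigenvalues of Section IV A then give the stated rate in $C^0$. Interpolation gives it in $C^l$. This proves (b).

For (c), the convergence of $tv$ implies that $\phi^{-1/2}$ is comparable to $t^{-1/m}$. In the Jordan frame the slices have second fundamental form $k_J=\phi^{1/2}(k-\pi_0\delta/m)$, which is positive at late times when $p>1/m$. Their normals have acceleration $\mathbf a_i=-\phi^{1/2}\pi_i/m$.

Consider a causal $g_J$-geodesic with energy $\mathcal E=\phi^{-1/2}dt/ds$ and spatial momentum $\mathbf p$, so that $|\mathbf p|\le\mathcal E$. It satisfies $d\mathcal E/ds=-k_J(\mathbf p,\mathbf p)-\mathcal E\,\mathbf a\cdot\mathbf p$. At late times this gives

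$$
\frac{d\ln\mathcal E}{dt}\le\frac{(\pi_i\pi_i)^{1/2}}{|m|}=O(t^{-1-\nu}).
$$

Hence $\mathcal E$ is bounded, and $s\ge C^{-1}\int t^{-1/m}dt$. The integral diverges unless $0<m<1$.

If $0<m<1$, all future-directed causal curves have finite Jordan length, while $H_J$, which is comparable to $t^{1/m-1}$, diverges. ∎

**Corollary.** *Assume (12). Take any expanding Bianchi I–VIII solution with homogeneous fields and $\dot\psi\ne0$ on a closed oriented quotient, for example $A_3^\pm$ on any flat torus. Then all sufficiently small $H^N$ perturbations of $(e,u)$ that satisfy the constraints obey (a), (c) and the late-time estimates in (b).*

*Proof.* In an invariant parallel frame on the covering space, Lemma 1 and the linear equations for $e$ and $\gamma$ give $te\to0$ and $t\gamma\to0$. A global parallel frame on $M$ differs from this one by a time-independent field of rotations. Hence $(te,tu)\to(0,u_\pm)$ smoothly.

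The symmetry $g\mapsto T^{-2}g$, $\varphi\mapsto\varphi-\ln T$, $\psi\mapsto T^{-c}\psi$ therefore turns the data at a large time $T$ into data that satisfy (13) strictly, with $\bar u=u_\pm$. Nearby solutions remain close on $[1,T]$, by the usual difference estimate for the symmetric hyperbolic system (10) and the continuation argument above. Theorem 1 then applies. ∎

### F. Domain walls

*Proof of Theorem 2.* Conclusion (a) is Lemma 3. All constants below are independent of $\varepsilon$.

*The three limits.* Let $O^\pm$ be small sublevel sets of quadratic Lyapunov functions at $w_\pm$. By (16), for small $\varepsilon$, a curve $w(\cdot,x)$ that enters $O^\pm$ stays there and converges to $w_\pm$. Let $M^\pm$ be the set of $x$ whose curve enters the interior of $O^\pm$. These sets are open and disjoint, and the convergence on them is locally uniform. Let $M^0$ be their complement.

Let $O$ be any open neighbourhood of $w_4$. The flow of $F$ carries the compact set $\mathcal A\setminus O$ into the interior of $O^+\cup O^-$ in a bounded time. The same holds for any curve $w(\cdot,x)$ that comes close to $\mathcal A\setminus O$ at a late time. Together with Lemma 2(iii), this shows that $w\to w_4$ uniformly on $M^0$, and uniformly in $\varepsilon$.

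*Position of the wall.* By (4), $tb$ satisfies a linear equation whose source is a component of $\rho$. On $M^0$ its coefficient matrix converges uniformly to one with eigenvalues $1-q$ and $1-q-c$, both less than $-2\eta$. Since $b=O(\varepsilon^2)$ initially,

$$
|tb|\le C\varepsilon e^{-2\eta\tau}\quad\text{on }M^0 .\tag{19}
$$

The function $z=t\zeta_0$ satisfies

$$
z'=az+(tb)*(tb)+\rho_z,\qquad a=1-3tH+ct\pi_0 ,\tag{20}
$$

where $\rho_z$ is a component of $\rho$. On $M^0$ we have $a\to\beta_0$ uniformly. Fix $\beta_1$ with $\max\{0,\beta-\eta\}<\beta_1<\beta_0$. Then $\int_s^\tau a\ge\beta_1(\tau-s)-C$.

Because $z$ is bounded, we may integrate (20) backwards from $\tau=\infty$. With (16) and (19) this gives

$$
|z|\le C\varepsilon e^{-2\eta\tau}\quad\text{on }M^0 .\tag{21}
$$

In particular, $|\bar\zeta_0|\le C\varepsilon$ on $M^0$.

*Regularity of the wall.* Let $x_1,x_2\in M^0$ be at distance $d$ in a fixed metric on $M$, and let $\Delta$ denote the difference of values at these points. From (20),

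$$
(\Delta z)'=a(x_1)\Delta z+z(x_2)\Delta a+\Delta\big((tb)*(tb)\big)+\Delta\rho_z .
$$

By (16), $|\Delta w|\le Cde^{\beta\tau}$. Using (16), (19) and (21), the last three terms are bounded by $C\varepsilon d\,e^{(\beta-\eta)\tau}$. Since $\Delta z$ is bounded and $\beta-\eta<\beta_1$, backward integration gives $|\Delta z(0)|\le C\varepsilon d$. By (13),

$$
|\bar\zeta_0(x_1)-\bar\zeta_0(x_2)|\le C\varepsilon\,d .\tag{22}
$$

Suppose now that $0$ is a regular value. For small $r_0$, the set $\{|\bar\zeta_0|\le r_0\}$ is a collar $\Sigma\times[-r_0,r_0]$ with $\bar\zeta_0$ as second coordinate. By Lemma 1, compactness and continuous dependence, $\{\pm\bar\zeta_0\ge r_0\}\subset M^\pm$ for small $\varepsilon$. Each segment of the collar therefore joins $M^-$ to $M^+$, and being connected it meets $M^0$.

In (22) we have $d\le C(d_\Sigma+|\Delta\bar\zeta_0|)$, where $d_\Sigma$ is the distance between the projections to $\Sigma$. Hence $|\Delta\bar\zeta_0|\le C\varepsilon\,d_\Sigma$ for small $\varepsilon$. Each segment thus meets $M^0$ exactly once, and $M^0$ is the stated Lipschitz graph. By connectedness, the two remaining parts of each segment lie in $M^+$ and $M^-$. ∎

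## V. Conclusions

We have shown that an attractor $A_3^\pm$ of the Jordan-frame model is asymptotically stable on every closed oriented three-manifold exactly when it accelerates. It then attracts all expanding Bianchi I–VIII solutions with $\dot\psi\neq0$, small inhomogeneous perturbations of their compact quotients, and long-wavelength data of arbitrary amplitude for which $\dot\psi$ has no zeros.

The condition on $\dot\psi$ cannot be removed. In the range (14), a transversal change of sign produces a permanent wall. Hyperbolic inflation takes place almost everywhere, with $tH\to p$, but on the wall $tH\to q<p$. The saddle $A_4$, which generic homogeneous solutions never approach, is therefore realized on a surface for an open set of inhomogeneous data.

The inequality in (14) compares two rates. The instability of $A_4$ steepens the wall like $t^{3(p-q)}$, while the comoving Hubble radius there shrinks like $t^{1-q}$. When $3p+1<4q$, the wall remains smooth on the Hubble scale.

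We have not treated changes of sign when $q\le(3p+1)/4$, and we do not claim that this threshold is sharp. The behaviour of non-accelerating solutions on the torus, where the obstruction found on $S^3$ does not apply, also remains to be studied.
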